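# Minimax Exponents of Sparse Testing at Constant Signal-to-Noise Ratio

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study global testing in sparse linear regression with Gaussian design and a constant signal-to-noise ratio. We determine the exponential rate of the minimax risk for every relative growth of the sample size $n$, the dimension $p$ and the sparsity $s$, with known or unknown noise level. When $n,p,s$ are proportional, the rate is given by a Parisi-type variational formula. In all other cases it is the value of an explicit optimization in three variables. For unknown noise level we also locate the sharp detection boundary when $n\asymp s\log p$, at every fixed signal-to-noise ratio.

## 1. Introduction

A genetic association study usually records more variants than subjects. The variants may jointly explain a fixed share of the variance of a trait although none explains much alone, and the noise level is rarely known. Two questions come before any attempt at selection.

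1. Can the joint effect be detected?
2. If so, how small can the probability of a wrong decision be made?

We consider the model
$$y=X\beta+\sigma\xi,$$
where $X\in\mathbb R^{n\times p}$ and $\xi\in\mathbb R^n$ have independent $N(0,1)$ entries and $n,p\to\infty$. Mukherjee and Sen (2020) began the study of the second question. Their results for random designs require $n\gg p$ and a known $\sigma$, and they single out both restrictions as open directions. We treat a constant signal-to-noise ratio without either restriction.

### 1.1. Formulation

Write $P_{\beta,\sigma}$ for the law of $(X,y)$, and $P_\beta=P_{\beta,1}$. Fix $b>0$ and put $\rho^2=b/(1+b)$. The two standard alternatives are
$$\Xi=\{\beta:|\mathrm{supp}\,\beta|=s,\ |\beta_j|\ge\sqrt{b/s}\text{ on the support}\},\qquad \Theta=\{\beta:|\mathrm{supp}\,\beta|\le s,\ \|\beta\|^2\ge b\}.$$
For $\Lambda\in\{\Xi,\Theta\}$, the minimax risks with known and unknown noise level are
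$$\mathrm{Risk}(\Lambda)=\inf_T\Big\{E_0T+\sup_{\beta\in\Lambda}E_\beta(1-T)\Big\},$$
$$\mathrm{Risk}^{\rm un}(\Lambda)=\inf_T\Big\{\sup_\sigma E_{0,\sigma}T+\sup_{\sigma,\,\beta\in\Lambda}E_{\sigma\beta,\sigma}(1-T)\Big\}.$$
Every sequence $(n,p,s)$ has a subsequence in one of two regimes.

- **(P)** $n/p\to\delta\in(0,\infty)$ and $s/p\to\epsilon\in(0,1]$.
- **(S)** $s\log(ep/s)/n\to h\in[0,\infty]$, and $s/p\to0$ if $0<h<\infty$.

### 1.2. Background

For $s=p^{1-\alpha}$, the detection boundary of the Gaussian sequence model (Ingster, 1997; Donoho and Jin, 2004) is described by
$$r^*(\alpha)=(\alpha-\tfrac12)_+\ \ (\alpha\le\tfrac34),\qquad r^*(\alpha)=(1-\sqrt{1-\alpha})^2\ \ (\alpha>\tfrac34).$$
Ingster, Tsybakov and Verzelen (2010) and Arias-Castro, Candès and Plan (2011) carried it over to regression. Carpentier et al. (2020) give separation rates for unknown $\sigma$. Error exponents have also been studied for sparse mixtures (Ligo, Moustakides and Veeravalli, 2015) and for submatrices (Goswami and Mukherjee, 2026).

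In these sharp results the correlations between columns of the design are absent or negligible. At constant signal-to-noise ratio they contribute at leading order.

### 1.3. Our Contributions

(i) **The proportional regime.** Theorem 2.1 gives the limit of $n^{-1}\log\mathrm{Risk}$ under (P), for all $\delta,\epsilon,b$.

(ii) **All other regimes.** Theorem 2.2 gives the limit under (S). This includes $n\ll p$.

(iii) **The boundary for unknown noise level.** Theorem 2.3 shows that it is the smaller of two thresholds. One belongs to marginal screening and the other to exhaustive search.

### 1.4. Connections to Literature

(i) **Spin glasses.** The integrated likelihood ratio is a partition function, and the risk is governed by its fractional moments. Talagrand (2007) treated such moments for Gaussian Hamiltonians; see also Chen et al. (2026). We borrow his Poisson–Dirichlet device. We also use the schemes of Guerra (2003) and Aizenman, Sims and Starr (2003), the Poisson interpolation of Franz and Leone (2003), and the theory of Panchenko (2013a, 2013b, 2018).

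Our Hamiltonian is a quadratic form in a Gaussian matrix. Typical free energies for related Hamiltonians were obtained recently for perceptrons (OpenAI, 2026; see also Chen and Mourrat, 2026) and the Hopfield model (Ali et al., 2026). A testing exponent is instead a large deviation quantity, and it must be attained uniformly over a composite alternative. Bartolucci et al. (2026) study large deviations of the regression training loss by the replica method.

(ii) **Information theory.** Theorem 2.2 has the form of a random coding exponent. Its test follows Hoeffding (1965). Lemma 5.3 adapts the fractional moment argument for channel resolvability (Hayashi, 2006).

### 1.5. Notations and Assumptions

The letters $c,C$ denote positive constants, and $J(x)=x-1-\log x$. The *orbit* of $\beta$ is its set of images under signed permutations. Its *type* is the empirical law of the numbers $\sqrt p\,|\beta_j|$. The distance between two orbits is the Wasserstein distance $W_2$ between their types. Tests may be randomized.

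### 1.6. Tests

The *norm test* rejects for large $\|y\|^2$. With a suitable cutoff and $B$ large, both its errors against $\|\beta\|^2>B$ decay at any prescribed exponential rate. Under (P) we use likelihood ratio tests for finitely many orbits, applied to rotated copies of the design. Under (S) we scan over sparse directions.

### 1.7. Outline

Section 2 states the results, Section 3 compares them with the closest work, and Section 4 lists open questions. Sections 5 and 6 contain the lemmas and proofs.

## 2. Main Results

### 2.1. The Proportional Regime

Let $\nu$ be a finitely supported probability measure on $[0,\infty)$ with $m=\int a^2d\nu>0$. It represents the type of $\beta$. Let $u>0$ represent the noise variance under the null. For $\lambda\in(0,1)$ put
$$\tau=u/(1-\lambda),\qquad \bar q=\tau+m.$$
Let $\mathcal M$ be the set of distribution functions on $[0,\bar q]$ that equal $\lambda$ on $[0,\tau)$. For $\zeta\in\mathcal M$ define
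$$D(q)=1+\int_q^{\bar q}\zeta,\qquad \omega(q)=\int_0^qD^{-2},\qquad \kappa(q)=(q-\tau)_+\,\omega(q),\qquad \mathcal R(\zeta)=-\frac12\int_0^{\bar q}D^{-1}.$$
For $\gamma:\mathrm{supp}\,\nu\to\mathbb R$ with $\int\gamma\,d\nu=0$, let $\Phi=\Phi_{\zeta,\gamma}$ solve
$$\partial_q\Phi+\frac{\delta}{2D(q)^2}\big(\Phi_{xx}+\zeta(q)\Phi_x^2\big)=0,\qquad \Phi(\bar q,x)=\log\int e^{\gamma(a)}\cosh(ax)\,d\nu(a).\tag{2.1}$$
For step functions $\zeta$ this is solved by the Cole–Hopf transformation. The value $\Phi(0,0)$ extends to $\mathcal M$ by continuity (Lemma 5.7). Finally, set
$$\mathcal P(\zeta,\gamma)=\frac{\Phi(0,0)}\delta+\mathcal R(\zeta)-\frac12\int_0^{\bar q}\zeta\,d\kappa,$$
$$\psi(\lambda)=\frac12\log\frac{u^\lambda}{1-\lambda}+\lambda\inf_{\zeta,\gamma}\mathcal P(\zeta,\gamma),\qquad \mathsf E(\nu,u)=-\inf_{0<\lambda<1}\psi(\lambda).$$
The admissible types are the finitely supported members of
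$$\mathcal V_\Xi=\{\nu:\nu\{0\}=1-\epsilon,\ \nu[\sqrt{b/\epsilon},\infty)=\epsilon\},\qquad \mathcal V_\Theta=\{\nu:\nu\{0\}\ge1-\epsilon,\ m=b\}.$$

**Theorem 2.1.** *Assume (P). For $\Lambda\in\{\Xi,\Theta\}$,*
$$-\frac1n\log\mathrm{Risk}(\Lambda)\to\inf_{\nu\in\mathcal V_\Lambda}\mathsf E(\nu,1).$$
*Moreover,*
$$-\frac1n\log\mathrm{Risk}^{\rm un}(\Theta)\to\inf_{\nu\in\mathcal V_\Theta}\inf_{u>0}\mathsf E(\nu,u).$$

To read the formula, take $\zeta=1$ on $[\tau,\bar q]$. The resulting bound on $\psi$ splits into two terms. One compares the laws $N(0,u)$ and $N(0,1+m)$ of a response. The other is that of a sequence model with squared means $\delta\omega(\tau)a^2$. The infimum over $\zeta$ accounts for the remaining information in the design.

The proof computes the fractional moments of the likelihood ratio. The two bounds meet because the contribution $\mathcal R$ of one observation is concave in the quantile function of $\zeta$, and its gradient is minus one half of the overlap between residual vectors (Lemma 5.6). We then prove that $\psi$ is differentiable, which turns moments into error probabilities. A rotation argument reduces the whole alternative to finitely many orbits.

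### 2.2. The Remaining Regimes

For $t,w>0$ and $a\in\mathbb R$, put
$$I=\tfrac12\{a^2+J(w)\},\qquad K=\tfrac12\{J(t^2)+(1+b)(a-\rho t)^2+J((1+b)w)\}.$$

**Theorem 2.2.** *Assume (S). For $\Lambda\in\{\Xi,\Theta\}$,*
$$-\frac1n\log\mathrm{Risk}(\Lambda)\to\min_{t,a,w}\max\Big\{K,\ \tfrac12J((1+b)t^2)+(I-h)_+\Big\},$$
$$-\frac1n\log\mathrm{Risk}^{\rm un}(\Lambda)\to\min_{t,a,w}\max\{K,\ (I-h)_+\}.$$

The function $K$ vanishes only at $(t,a,w)=(1,\rho,1-\rho^2)$, where $I=\frac12\log(1+b)$. So the second limit is positive exactly when $h<\frac12\log(1+b)$.

### 2.3. The Detection Boundary for Unknown Noise Level

Below that threshold, detection may still be possible at a slower rate. Put
$$r_b=\frac{\alpha\rho^2}{\log(1+b)}<\alpha,\qquad g(r)=\begin{cases}1-2\alpha+2r,&r\le\alpha/3,\\ 1-(\alpha+r)^2/(4r),&\alpha/3\le r<\alpha.\end{cases}$$
For $0<r<\alpha$, the sign of $g(r)$ is that of $r-r^*(\alpha)$.

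**Theorem 2.3.** *Let $s=\lfloor p^{1-\alpha}\rfloor$ with $0<\alpha<1$. Let $n\rho^2\sim2rs\log p$ with $r>0$, and let $\Lambda\in\{\Xi,\Theta\}$.*

1. *If $r<\min\{r^*(\alpha),r_b\}$, then $\mathrm{Risk}^{\rm un}(\Lambda)\to1$.*
2. *If $r^*(\alpha)<r<r_b$, then $-\log\mathrm{Risk}^{\rm un}(\Lambda)=p^{g(r)+o(1)}$.*
3. *If $r>r_b$, then $-\log\mathrm{Risk}^{\rm un}(\Lambda)\asymp n$.*

For $\alpha>1/2$, the critical sample size is therefore
$$n^*=2s\log p\cdot\min\Big\{\frac{(1+b)\,r^*(\alpha)}b,\ \frac\alpha{\log(1+b)}\Big\}.$$

## 3. Comparisons with Earlier Work

1. The signals in Mukherjee and Sen (2020) have $\|\beta\|\to0$, so their theorems and ours cover different ranges. Expanding Theorem 2.2 as $b\to0$ with $nb=2rs\log p$ formally returns their exponent $(r-\alpha)^2s\log p/(4r)$ for $r>\alpha$. Their results allow sub-Gaussian designs, and ours do not.

2. For unknown $\sigma$ and $\alpha>1/2$, Ingster, Tsybakov and Verzelen (2010) find the boundary when $s\log p\ll n$. They prove impossibility when $s\log p\gg n$. Theorem 2.3 settles the range in between.

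3. Reeves, Xu and Zadik (2019) show that, for binary coefficients and $\alpha>1/2$, the second term in $n^*$ is the detection threshold once $b$ exceeds a large constant. For our two-sided alternatives, that term is the threshold exactly when $\log(1+b)/\rho^2\ge\alpha/r^*(\alpha)$. For smaller $b$, detection is possible strictly earlier.

## 4. Discussions

1. **The minimizers.** We do not identify the optimal $\zeta$ or the least favourable $\nu$ in Theorem 2.1. In particular, we do not claim that equal magnitudes are least favourable under (P).
2. **Cases left out.** We do not treat $\mathrm{Risk}^{\rm un}(\Xi)$ under (P), or the critical values of $r$ in Theorem 2.3. When the limit in Theorem 2.2 is zero, Theorem 2.3 gives only the order of $\log\mathrm{Risk}^{\rm un}$, and only for $n\asymp s\log p$.
3. **Computation.** The test for part 2 of Theorem 2.3 runs in polynomial time. The tests for Theorems 2.1 and 2.2 generally do not. Bandeira et al. (2022) give low-degree evidence of a computational gap in a related regression problem.

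## 5. Technical Lemmas

### 5.1. Reductions and an Overlap Bound

Let $\mathrm{Risk}_u(\Lambda)$ be $\mathrm{Risk}(\Lambda)$ with the null replaced by $P_{0,\sqrt u}$. Let $\Theta^\circ=\{\beta\in\Theta:\|\beta\|^2=b\}$. Below, $\xi'\sim N(0,I_n)$ is independent of the data.

**Lemma 5.1.** *Let $0\le f\le1$.*

*(a) If $\|\beta-\beta'\|\le\eta<1/2$, then $E_\beta f\le e^{\eta n}(E_{\beta'}f)^{1-2\eta}$.*

*(b) If $\|\Delta\|\le Cd$, then $Ef(\Delta+d\xi')\le e^{C^2\sqrt n}(Ef(d\xi'))^{1-1/\sqrt n}$.*

*Proof.* Apply Hölder's inequality with exponent $k$ on the likelihood ratio. In (a) take $k=1/(2\eta)$. The $k$-th moment is then at most $(1-k(k-1)\eta^2)^{-n/2}\le(4/3)^{n/2}$. In (b) take $k=\sqrt n$. The $L^k$ norm is $\exp\{(k-1)\|\Delta\|^2/(2d^2)\}$. ∎

**Lemma 5.2.** *Suppose that $-n^{-1}\log\mathrm{Risk}_{u_p}(\Theta^\circ)\to\mathsf e(u)<\infty$ whenever $u_p\to u\in(0,\infty)$. Then $\mathrm{Risk}(\Theta)$ has exponent $\mathsf e(1)$, and $\mathrm{Risk}^{\rm un}(\Theta)$ has exponent $\mathsf e^*=\inf_u\mathsf e(u)$.*

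*Proof.* The lower bounds on the risks hold by inclusion. Let $T_u$ attain $\mathrm{Risk}_u(\Theta^\circ)$ up to a factor 2.

*Known noise level.* The map $y\mapsto cy+\sqrt{1-c^2}\,\xi'$ preserves $P_0$ and sends $P_\beta$ to $P_{c\beta}$. Reject if the norm test rejects, or if $T_1$ rejects after this map for some $c\in\{1/n,2/n,\dots,1\}$. If $\beta\in\Theta$ and $\|\beta\|^2\le B$, some $c\beta$ lies within $\sqrt B/n$ of $\Theta^\circ$. Lemma 5.1(a) then gives the claim.

*Unknown noise level.* Fix a small $\eta$ and a large $C$. Let $c\in[0,C]$ and $d^2\in[\eta,1]$ range over grids of mesh $1/n$, and put
$$y^{c,d}=c\sqrt n\,y/\|y\|+d\xi'.$$
Reject if $T_{c^2+d^2}$ rejects at $(X,y^{c,d})$ for some $(c,d)$. This test is scale invariant. By hypothesis, the errors of the tests $T_{c^2+d^2}$ are uniformly at most $e^{-n\mathsf e^*+o(n)}$.

Under the null, replacing $\sqrt n$ by an independent $\chi_n$ variable makes $y^{c,d}$ exactly $N(0,(c^2+d^2)I)$. With probability bounded below, this moves $y^{c,d}$ by at most $C$. By Lemma 5.1(b), the Type I error is at most $e^{-n\mathsf e^*+o(n)}$.

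Under the alternative, rescale so that the coefficient vector has $\|\beta\|^2=(1-\eta)b$ and the noise level has $\sigma^2\le1-\eta$. Take the largest grid value $d^2\le1-\sigma^2$. The law of $(X,y+d\xi')$ then has bounded density with respect to $P_\beta$. For large $C$, outside an event of probability $e^{-n\mathsf e^*}$, some $c$ satisfies $\|y^{c,d}-(y+d\xi')\|\le n^{-1/2}$.

Sum over $c$ and apply Lemma 5.1(b). Since $\beta$ is within $\eta\sqrt b$ of $\Theta^\circ$, Lemma 5.1(a) bounds the Type II error by $e^{-n(\mathsf e^*-O(\eta))+o(n)}$. Let $\eta\to0$. ∎

For the next lemma, fix $y'\in\mathbb R^n$ with $\|y'\|^2=n$, together with $a\in\mathbb R$ and $w\in(0,1]$. For a unit vector $v$, let $L_v$ be the likelihood ratio, against the standard Gaussian design, of independent rows
$$x_i\sim N\big(ay_i'v,\ I-(1-w)vv^T\big).\tag{5.1}$$
Let $\pi$ be uniform on the vectors with exactly $s$ nonzero entries, each $\pm s^{-1/2}$. Put $L=\int L_v\,d\pi$. Let $E_*$ denote expectation under (5.1) with $v=v^*\in\mathrm{supp}\,\pi$. Let $L^{(k)}$ be the part of $L$ coming from the $v$ whose support meets that of $v^*$ in $k$ points.

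**Lemma 5.3.** *For $0<\theta\le1$,*
$$E_*(L^{(k)})^\theta\le\binom sk2^k(s/p)^{\theta k}e^{n\Gamma_\theta(k/s)},$$
*where $\Gamma_\theta(q)\le q(\theta I+C\theta^2)$ and $\Gamma_\theta(q)\le\frac12\theta(1+\theta)a^2q+Cq^2$. Also $E_*L^{(0)}\le1$, and*
$$E_*L\le2\exp\{(s^2/p)(\cosh(Cn/s)-1)\}.$$
*The constant $C$ is locally bounded in $(a,w)$.*

*Proof.* Condition on the columns in the support of $v^*$. If the two supports meet in $T$, the conditional mean of $L_v$ is the likelihood ratio $L_{v_T}$ of the columns in $T$. In particular $E_*L^{(0)}\le1$.

There are $\binom sk2^k$ signed sets $T$ of size $k$, each of prior mass at most $(s/p)^k$. Use Jensen's inequality and the subadditivity of $x^\theta$. By Hölder's inequality,
$$E_*L_{v_T}^\theta=E_0L_{v^*_T}L_{v_T}^\theta\le E_0L_{v_T}^{1+\theta}.$$
Put $q=k/s$ and $c=1-w$. Under (5.1), the entries of $Xv_T/\|v_T\|$ are $N(a\sqrt q\,y_i',1-cq)$, and the other directions are standard. A Gaussian integral bounds the last expectation by $e^{n\Gamma_\theta(q)}$, where
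$$\Gamma_\theta(q)=-\tfrac\theta2\log(1-cq)-\tfrac12\log(1+\theta cq)+\tfrac12\theta(1+\theta)a^2q.$$
This function is convex in $q$ and vanishes at $0$. Taylor expansion of $\Gamma_\theta(1)$ in $\theta$ gives the first bound on $\Gamma_\theta$. Expansion in $q$ gives the second.

Finally, with $q=\langle v,v^*\rangle$,
$$E_*L_v=(1-c^2q^2)^{-n/2}\exp\{na^2q/(1+cq)\}\le e^{Cn|q|}.$$
Under $\pi$, the variable $sq$ is a sum of a hypergeometric number of independent signs. Theorem 4 of Hoeffding (1963) gives $Ee^{xsq}\le\exp\{(s^2/p)(\cosh x-1)\}$. ∎

### 5.2. Cascades

Fix $\nu,u,\lambda$, where $\nu$ has rational weights. Brackets $\langle\cdot\rangle$ denote averages over independent replicas from a random measure. We use two published results.

**(A) Ruelle cascades** (Panchenko, 2013a, Theorems 2.9 and 4.4). A *step function* in $\mathcal M$ equals $\zeta_j$ on $[q_j,q_{j+1})$, where
$$0=q_0<\dots<q_k=\bar q,\qquad \lambda=\zeta_0<\dots<\zeta_{k-1}<1.$$
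Step functions are dense in $\mathcal M$, which is compact in $L^1$. The associated cascade is a random probability measure $(\mathsf w_\mu)$ on the leaves $\mu\in\mathbb N^k$ of a tree. For two replicas whose last common ancestor has depth $\mu\wedge\mu'$, the variable $q_{\mu\wedge\mu'}$ has distribution function $\zeta$.

Put independent marks on the vertices, identically distributed in each generation. Let $Y_k$ be a function of the marks along a path, with $Y_k$ and $e^{Y_k}$ integrable. Define
$$Y_j=\zeta_j^{-1}\log E_je^{\zeta_jY_{j+1}},$$
where $E_j$ integrates the mark at depth $j+1$. Then $E\log\sum_\mu\mathsf w_\mu e^{Y_k(\mu)}=Y_0$. Reweighting by $e^{Y_k}$ leaves the law of the genealogy of the replicas unchanged. Given the genealogy, their marks form a branching Markov chain with transition densities $e^{\zeta_j(Y_{j+1}-Y_j)}$.

**(B) Ghirlanda–Guerra identities** (Panchenko, 2013a, Theorems 3.2, 2.13 and 2.17; 2013b). Consider a random finite measure on a countable set that carries a positive semidefinite kernel $\mathsf C$ with unit diagonal. Let $H_{\mathbf c}$ be an independent centered Gaussian field with covariance $\sum_{j\ge1}4^{-j}c_j^2\mathsf C^j$. Reweight the measure by $\exp(p^{1/4}H_{\mathbf c})$. Suppose that the logarithm of the total mass has bounded mean absolute deviation, uniformly in $p$ and $\mathbf c\in[0,3]^{\mathbb N}$.

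Draw the $c_j$ independently and uniformly from $[1,2]$. There are then *good* sets of $\mathbf c$, with probability tending to one, along which every subsequential limit of the replica array $(\mathsf C_{\ell\ell'})$ satisfies the Ghirlanda–Guerra identities. Such an array is determined in law by the distribution function of $\mathsf C_{12}$. It is the limit of the cascade arrays of step functions converging to that distribution function. (Theorem 3.2 is stated for the hypercube, but its proof uses only the constant diagonal.)

Let $\Sigma_p$ be the set of $v\in\mathbb R^p$ for which the $|v_j|$ have empirical law $\nu$. Let $W$ be the product measure whose factors are the symmetrization of $\nu$. When $\Sigma_p$ is nonempty, $W$ is constant on it and $p^{-C}\le W(\Sigma_p)\le1$.

A *system* is a Gibbs measure on pairs $(\mu,v)$, $v\in\Sigma_p$, proportional to
$$\mathsf w_\mu W(v)\exp\{H(\mu,v)+p^{1/4}H_{\mathbf c}(\mu,v)\}.$$
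Here $H$ depends on $v$ and on the marks along the path to $\mu$. Call $\mu_1$ the *branch* of $\mu$. For two replicas put
$$R_{12}=\langle v^1,v^2\rangle/p,\qquad Q_{12}=\mathbf 1\{\text{same branch}\}(\tau+R_{12}).$$
The field $H_{\mathbf c}$ uses the kernel $\mathsf C_{12}=\mathbf 1\{\text{same branch}\}(2m+R_{12})/(3m)$. It is independent across branches, and it changes the mean log partition function by $O(\sqrt p)$. We say that the systems *converge to* $\zeta$ if $(Q_{\ell\ell'})$ converges in law to the limit of the cascade arrays of step functions tending to $\zeta$.

**Lemma 5.4.** *Along good $\mathbf c$, every sequence of systems has a subsequence that converges to some $\zeta\in\mathcal M$.*

*Proof.* Before the cascade weights are normalized, the partition function is $\sum_i\mathsf u_iZ_i$. Here $(\mathsf u_i)$ is a Poisson process of intensity $\lambda t^{-1-\lambda}dt$, and the $Z_i$ are i.i.d. This sum has the law of $(EZ_1^\lambda)^{1/\lambda}\sum_i\mathsf u_i$, so its logarithm has bounded fluctuations. The same holds for the normalizing constant. Hence (B) applies.

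By (A), $\mathsf C_{12}=0$ with probability $\lambda$. Otherwise $\mathsf C_{12}\ge1/3$. Suppose that the limit gives mass $c>0$ to $B=(0,2/3-\eta)$. If all overlaps among $N$ replicas lie in $B$, the identities and a union bound show that this persists for $N+1$ replicas with probability at least $c$. So it has positive probability for every $N$.

Such replicas share a branch and have pairwise $R_{\ell\ell'}<-3m\eta$. This is impossible for large $N$, since $\|\sum_\ell v^\ell\|^2\ge0$. Thus, in the limit, $Q_{12}\in\{0\}\cup[\tau,\bar q]$ and $Q_{12}$ is an increasing function of $\mathsf C_{12}$. ∎

**Lemma 5.5.** *Let $U_p>0$ be random functions with $E\langle U_p^2+\log^2U_p\rangle$ bounded. Suppose that their values at the replicas converge in law, jointly with the overlaps and other marks. Then $E\log\langle U_p\rangle$ converges, and so does the law of the overlaps and marks after reweighting by $U_p$. The limits depend only on the limiting law.*

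*Proof.* The average of $U_p$ over $N$ replicas approximates $\langle U_p\rangle$ within $O(N^{-1/2})$ in $L^2$. The same holds for the numerator of a reweighted average of a bounded continuous function. The bounds $\langle\log U_p\rangle\le\log\langle U_p\rangle\le\langle U_p\rangle$ give uniform integrability and keep the denominator away from zero in probability. ∎

This lemma allows such limits to be computed on cascades. The next one describes the effect of a new observation.

**Lemma 5.6.** *Let the systems converge to $\zeta$. Let $r_1,r_2$ be independent centered Gaussian fields with covariance $Q+o(1)$, independent of the systems.*

*(a) $E\log\langle e^{-r_1^2/2}\rangle\to\mathcal R(\zeta)$.*

*(b) After reweighting by $e^{-(r_1^2+r_2^2)/2}$, the systems still converge to $\zeta$. In the limit, given $Q$, the arrays $(r_1^\ell)$ and $(r_2^\ell)$ are independent centered Gaussian with covariance $\omega(Q_{\ell\ell'})$.*

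*(c) For $\zeta,\zeta'\in\mathcal M$, with quantile functions $\mathsf q,\mathsf q'$ and with $\omega$ built from $\zeta$,*
$$\mathcal R(\zeta')\le\mathcal R(\zeta)-\frac12\int_0^1\omega(\mathsf q)(\mathsf q'-\mathsf q).$$

*Proof.* By Lemma 5.5 and continuity, it suffices to consider step functions. Put $D_j=D(q_j)$. Starting from $Y_k=-z^2/2$, the recursion in (A) gives
$$Y_j(z)=-\frac{z^2}{2D_j}-\frac12\sum_{i\ge j}\frac1{\zeta_i}\log\frac{D_i}{D_{i+1}}.$$
Thus $Y_0(0)=\mathcal R(\zeta)$, which proves (a).

Let $z_j$ be the value of the field at depth $j$. Under the tilted transition, $z_{j+1}/D_{j+1}$ is Gaussian with mean $z_j/D_j$ and variance
$$\frac{q_{j+1}-q_j}{D_jD_{j+1}}=\omega(q_{j+1})-\omega(q_j).$$
Since $D_k=1$, this proves (b).

For (c), refine both functions so that they share the levels $\lambda=\zeta_0<\dots<\zeta_k=1$. They then differ only in the locations $0=q_0\le q_1\le\dots\le q_k\le\bar q$. Put $d_j=1/\zeta_{j-1}-1/\zeta_j$, so that $\sum_{j\ge1}d_j=1/\lambda-1$. Summation by parts gives
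$$2\mathcal R=-\frac{\log D_0}\lambda+\sum_{j\ge1}d_j\log D_j,\qquad \bar q+1=\frac{D_0}\lambda-\sum_{j\ge1}d_jD_j.$$
Move the $q_j$ linearly from $\zeta$ to $\zeta'$. The $D_j$ then move linearly, and $\dot D_0=\lambda\sum d_j\dot D_j$. By Cauchy–Schwarz, $\dot D_0^2\le\lambda\sum d_j\dot D_j^2$. Since $D_j\le D_0$,
$$2\ddot{\mathcal R}=\frac{\dot D_0^2}{\lambda D_0^2}-\sum_{j\ge1}d_j\frac{\dot D_j^2}{D_j^2}\le0.$$
The integral formula for $\mathcal R$ gives $\partial\mathcal R/\partial q_j=-\frac12(\zeta_j-\zeta_{j-1})\omega(q_j)$. So (c) is the tangent inequality for a concave function. ∎

For a step function $\zeta$, let $z(\mu)\in\mathbb R^M$ have independent centered Gaussian coordinates, each with covariance $\delta\omega(q_{\mu\wedge\mu'})$. Define
$$f_M(\zeta)=\frac1ME\log\sum_\mu\mathsf w_\mu\sum_{e\in\Sigma_M}W(e)\exp\langle e,z(\mu)\rangle.$$
The next lemma follows the argument of Panchenko (2018, Lemma 2).

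**Lemma 5.7.** *The functions $f_M(\zeta)$ and $\Phi_{\zeta,\gamma}(0,0)$ are Lipschitz in $\zeta\in L^1$, uniformly in $M$ and $\gamma$. Moreover, $f_M\le\inf_\gamma\Phi_{\cdot,\gamma}(0,0)$, and the difference tends to zero uniformly on $\mathcal M$.*

*Proof.* By (A), $M\Phi_{\zeta,\gamma}(0,0)$ equals the expression for $Mf_M$ with the sum taken over all $e$ and weights $W(e)\exp\sum_j\gamma(|e_j|)$. The extra factor is one on $\Sigma_M$, which gives the inequality.

For the Lipschitz bound, place two step functions on a common cascade and interpolate between their Gaussian fields. The difference is bounded by a constant times the $L^1$ distance between the two functions $\omega\circ\mathsf q$, plus the difference between the two values $\omega(\bar q)$. Both are $O(\|\zeta-\zeta'\|_1)$.

By compactness, it remains to prove convergence for a fixed step function. Keep $W$ and $z$ fixed, and define $f_M(\nu')$ by summing over the $e$ with another empirical law $\nu'$ on $\mathrm{supp}\,\nu$. Concatenation shows that $Mf_M$ is superadditive. Hence $f=\lim f_M=\sup f_M$ is bounded and concave on the rational points of the simplex. A supergradient at the interior point $\nu$ gives $\gamma$ with
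$$\int\gamma\,d\nu=0,\qquad f(\nu')+\int\gamma\,d\nu'\le f(\nu)\quad\text{for all }\nu'.$$
Split the unrestricted sum into its at most $(M+1)^C$ empirical laws. Since the $\zeta_j$ increase and are at most one, downward induction gives $e^{\zeta_jY_j}\le\sum_{\nu'}e^{\zeta_jY_j(\nu')}$. Thus $\Phi_{\zeta,\gamma}(0,0)\le f(\nu)+O(M^{-1}\log M)$. Let $M\to\infty$. ∎

## 6. Proofs

### 6.1. Fractional Moments of the Likelihood Ratio

Assume $n/p\to\delta$ and $u_p\to u$, and let the type of $\beta=\beta_p$ converge to $\nu$ in $W_2$. Let $p_0$ be the density of $P_{0,\sqrt{u_p}}$. Let $p_1$ be the density of the uniform mixture of the laws $P_{\beta'}$ over the orbit of $\beta$.

**Proposition 6.1.** *For $0<\lambda<1$, we have $n^{-1}\log\int p_0^{1-\lambda}p_1^\lambda\to\psi(\lambda)$.*

Collecting the Gaussian factors in $y$ gives
$$\int p_0^{1-\lambda}p_1^\lambda=\Big(\frac{u_p^\lambda}{1-\lambda}\Big)^{n/2}EZ^\lambda,\qquad Z=\mathop{\rm avg}_{\beta'}\exp\Big(-\frac12\|\sqrt\tau\,\xi-X\beta'\|^2\Big),$$
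with $\tau=u_p/(1-\lambda)$. We must show that $F=\lambda^{-1}\log EZ^\lambda$ satisfies $F/n\to\inf\mathcal P$.

**Preliminary Reduction.** The quantity $F$ is stable under three changes.

- Adding a row changes $F$ by $O(1)$, by Jensen's inequality.
- $F$ is $O(n)$-Lipschitz in $(\beta,\tau)$ locally. Indeed, the derivative of $\log Z$ is at most $C(\|\xi\|^2+\|X\|_{\rm op}^2)$. This has mean $O(n)$ under the tilted law, because the density $Z^\lambda/EZ^\lambda$ is at most $e^{Cn}$.
- Appending $o(p)$ zeros to $\beta$ replaces $Z$ by an average of $N=e^{o(p)}$ identically distributed copies. This multiplies $EZ^\lambda$ by a factor in $[1,N^{1-\lambda}]$.

The value $\inf\mathcal P$ is also continuous in the weights of $\nu$. To see this, note that $\Phi(0,0)\ge\max_a\{\gamma(a)+\log\nu\{a\}\}$, so $\gamma$ may be restricted to a bounded set. After rescaling $[\tau,\bar q]$ to a fixed interval, the interpolation in Lemma 5.7 gives continuity uniformly in $\zeta$.

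We may therefore assume that $\nu$ has rational weights, that $u_p=u$, and that $\beta$ has type exactly $\nu$. We may also take $n=\lfloor\delta p\rfloor$, with $p$ running through the multiples of any fixed multiple $M$ of the denominators.

Give each branch an independent copy of $(\xi,X)$. The residuals
$$r_i(\mu,v)=\sqrt\tau\,\xi_i-\langle x_i,v\rangle/\sqrt p$$
are then independent Gaussian fields with covariance $Q$. By (A), $F$ is, up to $o(p)$, the mean log partition function of the system with $H=-\frac12\sum_{i\le n}r_i^2$.

**Proof of Upper Bound.** Fix a step function $\zeta$ and its cascade. Let $z(\mu)\in\mathbb R^p$ be as in Lemma 5.7, and let $N_t$ be Poisson with mean $t\delta p$. Let $\varphi(t)$ be the mean log partition function, averaged also over $N_t$ and $\mathbf c$, for
$$H=-\frac12\sum_{i\le N_t}r_i^2+\sqrt{1-t}\,\langle v,z(\mu)\rangle.$$
Then $\varphi(1)=F+o(p)$ and $\varphi(0)=pf_p(\zeta)+o(p)$.

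Write $q_{12}=q_{\mu^1\wedge\mu^2}$, and let $r$ be a fresh row. Differentiating the Poisson law and using Gaussian integration by parts gives
$$\frac{\varphi'(t)}{\delta p}=E\log\langle e^{-r^2/2}\rangle-\frac m2\omega(\bar q)+\frac12E\big\langle(Q_{12}-\tau)\,\omega(q_{12})\big\rangle.\tag{6.1}$$
Here we used that $\omega(q_{12})=0$ for replicas in different branches.

Condition on $N_t$ and $\mathbf c$. By (A), $q_{12}$ has distribution function $\zeta$. Take any sequence of values of $(t,N_t)$ and of good $\mathbf c$. By Lemma 5.4, the systems converge along a subsequence to some $\zeta'\in\mathcal M$. By Lemma 5.6(a) and the rearrangement inequality, the upper limit of the conditional version of (6.1) is at most
$$\mathcal R(\zeta')-\frac m2\omega(\bar q)+\frac12\int_0^1(\mathsf q'-\tau)\,\omega(\mathsf q).$$
By Lemma 5.6(c), this is at most its value at $\zeta'=\zeta$. That value is
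$$\mathcal R(\zeta)-\frac12\kappa(\bar q)+\frac12\int\kappa\,d\zeta=\mathcal R(\zeta)-\frac12\int\zeta\,d\kappa.$$
The conditional version of (6.1) is bounded, so the remaining values of $\mathbf c$ contribute $o(1)$, uniformly in $(t,N_t)$. Integrating over $t$ and applying Lemma 5.7 gives $\limsup F/n\le\mathcal P(\zeta,\gamma)$ for every $\gamma$.

**Proof of Lower Bound.** Use the cascade of depth one. Let $F_p(\mathbf c)$ be the mean log partition function in dimension $p$, with the perturbation. We bound $F_{p+M}-F_p$ from below.

Define a *base system* on $\Sigma_p$, with the same perturbation and with $n$ rows
$$r_i=\sqrt\tau\,\xi_i-\langle x_i,v\rangle/\sqrt{p+M}.$$
In dimension $p+M$, keep only the configurations $(v,e)\in\Sigma_p\times\Sigma_M$. On these, the two perturbations have covariances that differ uniformly by $o(1)$. Gaussian interpolation lets us exchange them at a cost $o(1)$.

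The larger system has $j=\delta M+O(1)$ extra rows $\tilde r_i$, with covariance $Q+o(1)$. Its first $n$ rows are $r_i-\eta_i$. The rows of the smaller system have the law of $r_i-\eta_i'$. Here
$$\eta_i=\frac{\langle x_i',e\rangle}{\sqrt{p+M}},\qquad \eta_i'=\frac{\sqrt{M/p}\,\langle x_i'',v\rangle}{\sqrt{p+M}},$$
with fresh standard Gaussian vectors $x_i',x_i''$ in each branch. Taking brackets under the base system,
$$F_{p+M}-F_p\ge E\log\langle U\rangle-E\log\langle U'\rangle-o(1),\tag{6.2}$$
where
$$U=\sum_{e\in\Sigma_M}W(e)\exp\Big\{\sum_{i\le n}\big(r_i\eta_i-\tfrac12\eta_i^2\big)-\tfrac12\sum_{i\le j}\tilde r_i^2\Big\},\qquad U'=\exp\sum_{i\le n}\big(r_i\eta_i'-\tfrac12\eta_i'^2\big).$$

We next identify the residual overlap $\hat R_{\ell\ell'}=n^{-1}\sum_ir_i^\ell r_i^{\ell'}$. Reweighting by $e^{-V/2}$ lowers the mean of every increasing function of $V$. Apply this with $V=r_1^2$ and with $V=\sum_ir_i^2$. For large $n$ it gives
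$$E\langle r_1^8\rangle\le C,\qquad E\langle e^{C\hat R_{11}}\rangle\le Ee^{C\bar q\chi_n^2/n}=O(1).\tag{6.3}$$
These bounds verify the moment condition of Lemma 5.5 for $U$ and $U'$. They also bound (6.2) from below, uniformly in $\mathbf c$.

Take $\mathbf c$ good for the base system with its first two rows deleted. Pass to a subsequence along which $j$ is constant and that system converges to some $\zeta\in\mathcal M$. By Lemma 5.6(b), the base system also converges to $\zeta$. Write $\omega_{\ell\ell'}=\omega(Q_{\ell\ell'})$. Symmetry between rows, (6.3) and Lemma 5.6(b) give
$$E\big\langle(\hat R_{\ell\ell'}-\omega_{\ell\ell'})^2\big\rangle=E\big\langle(r_1^\ell r_1^{\ell'}-\omega_{\ell\ell'})(r_2^\ell r_2^{\ell'}-\omega_{\ell\ell'})\big\rangle+O(1/n)\to0.$$
This includes the case $\ell=\ell'$.

Given the base system, $\sum_ir_i\eta_i=\langle e,z\rangle$, where the $M$ coordinates of $z$ are independent Gaussian fields. By the last display their covariance is $\delta\omega(Q)+o(1)$, in probability. Likewise, $\sum_ir_i\eta_i'$ is Gaussian with covariance $\delta M\kappa(Q)+o(1)$. Both $\sum_i\eta_i^2$ and $\sum_i\eta_i'^2$ tend to $\delta Mm$ in probability. By Lemma 5.5 and (A),
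$$E\log\langle U\rangle\to Mf_M(\zeta)+j\mathcal R(\zeta)-\frac{\delta Mm}2,\qquad E\log\langle U'\rangle\to\frac{\delta M}2\int\zeta\,d\kappa-\frac{\delta Mm}2.$$
Averaging over $\mathbf c$ therefore gives
$$\liminf_p\frac{E_{\mathbf c}(F_{p+M}-F_p)}{\delta M}\ge\inf_{\zeta\in\mathcal M}\Big\{\frac{f_M(\zeta)}\delta+\mathcal R(\zeta)-\frac12\int\zeta\,d\kappa\Big\}-\frac CM.$$
Sum over $p=M,2M,\dots$, and then let $M\to\infty$ using Lemma 5.7. This yields $\liminf F/n\ge\inf\mathcal P$. ∎

### 6.2. From Moments to Error Probabilities

**Proposition 6.2.** *In the setting of Proposition 6.1, the minimax risk against the orbit of $\beta$ is $\exp\{-n\mathsf E(\nu,u)+o(n)\}$.*

*Proof.* The likelihood ratio test is invariant, so its Type II error is constant on the orbit. The minimax risk is therefore $\int\min(p_0,p_1)$.

We first show that $\psi$ is differentiable on $(0,1)$. It is convex, as a limit of convex functions. So it suffices to write it locally as an infimum of functions with uniformly bounded second derivatives.

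Fix $\gamma$ and a step distribution function $\zeta^\circ$ on $[0,m]$, and put
$$\zeta(\tau+q)=\lambda+(1-\lambda)\zeta^\circ(q).$$
Shift $[\tau,\bar q]$ to $[0,m]$ and rescale $[0,\tau]$ to $[-1,0]$. Equation (2.1) becomes
$$\partial_t\Phi+A\Phi_{xx}+B\Phi_x^2=0,\qquad 0\le B\le A,$$
on a fixed interval, with terminal data that do not depend on $\lambda$. For $\lambda$ in a compact set, $A(t)$, $B(t)$ and the two explicit terms of $\mathcal P$ are bounded together with their first two $\lambda$-derivatives, uniformly in $\zeta^\circ$. The terminal data have $x$-derivatives of orders one to four that are bounded uniformly in $\gamma$, since these are cumulants of a bounded variable.

Let $\mathcal L=\partial_t+A\partial_{xx}+2B\Phi_x\partial_x$. Then
$$\mathcal L\Phi_{xx}=-2B\Phi_{xx}^2\le0,\qquad \mathcal L(\Phi_{xx}+\Phi_x^2)=2(A-B)\Phi_{xx}^2\ge0.$$
The maximum principle gives $\Phi_{xx}\ge0$ and $\Phi_{xx}+\Phi_x^2\le C$.

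Let dots denote $\lambda$-derivatives, and take in order the functions
$$\Phi_{xxx},\quad \Phi_{xxxx},\quad \dot\Phi,\quad \dot\Phi_x,\quad \dot\Phi_{xx},\quad \ddot\Phi.$$
Each solves an equation $\mathcal Lf=c_1f+c_2$ in which $c_1$ and $c_2$ are bounded by the preceding estimates. By the Feynman–Kac formula, each is bounded uniformly in $\zeta^\circ$ and $\gamma$. This proves differentiability.

Both Kullback–Leibler divergences between $p_0$ and $p_1$ are $O(n)$, by convexity. Jensen's inequality then gives $-C\min(\lambda,1-\lambda)\le\psi(\lambda)\le0$. So $\psi$ has a minimizer $\lambda\in(0,1)$, where $\psi'(\lambda)=0$.

Let $\tilde E$ be expectation under the law proportional to $p_0^{1-\lambda}p_1^\lambda$, and let $L=p_1/p_0$. Under this law, $\log L$ has limiting scaled cumulant function $\psi(\lambda+\cdot)-\psi(\lambda)$. Its derivative at zero vanishes, so $n^{-1}\log L\to0$ in probability. Hence
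$$\int\min(p_0,p_1)=e^{n\psi(\lambda)+o(n)}\,\tilde E\min(L^{-\lambda},L^{1-\lambda})=e^{n\psi(\lambda)+o(n)}.\qquad∎$$

### 6.3. Proof of Theorem 2.1

By Lemma 5.2, two cases suffice: $\Lambda=\Theta^\circ$ with $u_p\to u$, and $\Lambda=\Xi$ with $u=1$. Let $\mathcal V$ be the corresponding set of types, and put $\mathsf E^*=\inf_{\mathcal V}\mathsf E(\nu,u)$.

**Proof of Lower Bound.** Each $\nu\in\mathcal V$ is a $W_2$-limit of types of vectors in $\Lambda$, and $\Lambda$ contains their orbits. Apply Proposition 6.2.

**Proof of Upper Bound.** We may assume $\|\beta\|^2\le B$, using the norm test when $\Lambda=\Xi$. A few large coordinates can still carry much of the signal, and we remove them by a rotation.

Fix a small $\eta$ and put $k=\lceil\eta p\rceil\le s$. Let $T$ index the $k$ largest coordinates of $\beta$ in absolute value. Obtain $\beta'$ by replacing $\beta_T$ with the constant positive vector of the same norm. Then $\beta'\in\Lambda$ and $\sqrt p\,\|\beta'\|_\infty\le\sqrt{B/\eta}$.

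Types with this bound form a $W_2$-compact set. So there are finitely many $\nu_i\in\mathcal V$, and vectors $\beta^i$ with types converging to $\nu_i$, such that for large $p$ every $\beta'$ is within $\eta$ of the orbit of some $\beta^i$. Let $T_i$ be the likelihood ratio test for that orbit.

For each $k$-set of coordinates, take an $\eta$-net of its unit sphere. For each net point, choose an orthogonal map of these coordinates that sends it to the constant positive unit vector. This gives a family $\mathcal O$ with
$$\log|\mathcal O|\le\log\binom pk+k\log(3/\eta)\le Cn\eta\log(1/\eta).$$
For each $\beta$, some $O\in\mathcal O$ satisfies $\|O\beta-\beta'\|\le\eta\sqrt B$.

Reject if some $T_i$ rejects at $(XO^T,y)$ for some $O\in\mathcal O$. The matrix $XO^T$ is again a standard Gaussian design. By Proposition 6.2, the Type I error is at most $|\mathcal O|e^{-n\mathsf E^*+o(n)}$.

Under $P_\beta$, the pair $(XO^T,y)$ has law $P_{O\beta}$. For suitable $O$ and $i$, the vector $O\beta$ is within $\eta(1+\sqrt B)$ of the orbit of $\beta^i$. By Lemma 5.1(a), the Type II error is at most $e^{-n(\mathsf E^*-O(\eta))+o(n)}$. Let $\eta\to0$. ∎

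### 6.4. Proof of Theorem 2.2

Put $J_u=\frac12J((1+b)t^2/u)$ and
$$\mathsf e(u)=\min_{t,a,w}\max\{K,\ J_u+(I-h)_+\}.$$
This function is continuous, and $\inf_u\mathsf e(u)$ is the second limit in the theorem. We prove an upper bound on the risk over $\Theta^\circ$ and a lower bound over $\Xi\cap\Theta^\circ$, both with exponent $\mathsf e(u)$ and locally uniformly in $u$. Since $\Xi\subset\Theta$, Lemma 5.2 then gives the theorem.

**Proof of Upper Bound.** For a unit vector $v$, evaluate $I,K,J_u$ at the statistics
$$t^2=\frac{\|y\|^2}{n(1+b)},\qquad a_v=\frac{\langle Xv,y\rangle}{\sqrt n\,\|y\|},\qquad w_v=\frac{\|Xv\|^2}n-a_v^2.$$
Under the null, $\|y\|^2/u$, $\sqrt n\,a_v$ and $nw_v$ are independent, with laws $\chi_n^2$, $N(0,1)$ and $\chi^2_{n-1}$. Under $P_{\sqrt b\,v}$ the same holds for $nt^2$, $\sqrt{n(1+b)}\,(a_v-\rho t)$ and $n(1+b)w_v$. By Cramér's theorem, for fixed $x\ge0$,
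$$P_{0,\sqrt u}(J_u+I_v\ge x)\le e^{-nx+o(n)},\qquad P_{\sqrt b\,v}(K_v\ge x)\le e^{-nx+o(n)}.$$

Suppose $h<\infty$, so that $s=o(n)$. The $s$-sparse unit vectors have an $\eta$-net $\mathcal N$ with $\log|\mathcal N|\le nh+o(n)$. Reject if
$$J_u+\Big(\max_{v\in\mathcal N}I_v-h\Big)_+\ge\mathsf e(u).$$
A union bound gives Type I error at most $e^{-n\mathsf e(u)+o(n)}$. By the definition of $\mathsf e(u)$, acceptance forces $K_v\ge\mathsf e(u)$ for every $v\in\mathcal N$. This bounds the Type II error on the net. Lemma 5.1(a) extends the bound to $\Theta^\circ$, and we let $\eta\to0$.

If $h=\infty$, reject when $J_u\ge\mathsf e(u)$. The same argument applies without a net.

**Proof of Lower Bound.** Take a minimizer $(t,a,w)$. We may assume $w\le1$, since replacing $w>1$ by $1$ lowers both $I$ and $K$. Under $\tilde P_v$, let $y\sim N(0,(1+b)t^2I)$, and given $y$ let $X$ follow (5.1) with $y'=\sqrt n\,y/\|y\|$. Put $\tilde P=\int\tilde P_v\,d\pi$. By the law of large numbers,
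$$\frac1n\log\frac{d\tilde P_v}{dP_{\sqrt b\,v}}\to K,\qquad \frac1n\log\frac{d\tilde P}{dP_{0,\sqrt u}}=J_u+\frac1n\log L+o(1),$$
in probability under $\tilde P_v$ and $\tilde P$ respectively.

We claim that $n^{-1}\log L\le(I-h)_++o(1)$ in $\tilde P$-probability. For $h<\infty$, Lemma 5.3 gives
$$E_*L^\theta\le3^s\exp\{\theta n[(I+C\theta-h)_++o(1)]\}.$$
Apply Markov's inequality and let $\theta\to0$. For $h=\infty$, put $x=Cn/s$, which is $o(\log(ep/s))$. Then $(s/p)xe^x\to0$, and the last bound of Lemma 5.3 gives
$$\log E_*L\le\log2+Cn\,(s/p)xe^x=o(n).$$
This proves the claim.

Now consider any test. If it rejects with $\tilde P$-probability at least $1/2$, its Type I error is at least $e^{-n(J_u+(I-h)_+)-o(n)}$. Otherwise it accepts with $\tilde P_v$-probability at least $1/2$ for some $v\in\mathrm{supp}\,\pi$. Its Type II error at $\sqrt b\,v\in\Xi\cap\Theta^\circ$ is then at least $e^{-nK-o(n)}$. ∎

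### 6.5. Proof of Theorem 2.3

Here $h=\alpha\rho^2/(2r)$, so part 3 follows from Theorem 2.2. Assume $r<r_b$. Put $\theta(r)=\min\{1,(\alpha-r)/(2r)\}$. With $\theta=\theta(r)$ we have
$$g(r)=1-\alpha-\theta\alpha+\theta(1+\theta)r.$$

**Proof of Lower Bound.** Test $P_{0,\sqrt{1+b}}$ against $\beta=\sqrt b\,v$ with $v\sim\pi$. The response has the same law under both hypotheses, so we condition on it. With probability tending to one, $t=\|y\|/\sqrt{n(1+b)}$ satisfies $|t-1|\le n^{-1/4}$. Given $y$, the alternative is (5.1) with $a=\rho t$ and $w=1-\rho^2$. The conditional Bayes risk is $E_*\min(1,1/L)$.

Since $r<r_b$, the limit $\frac12\log(1+b)$ of $I$ is smaller than $h$. The first bound on $\Gamma_\theta$, with $\theta$ small, gives for every fixed $\eta>0$
$$E_*\Big(\sum_{k>\eta s}L^{(k)}\Big)^\theta\le3^sp^{-c\eta s}\to0.$$
For $k\le\eta s$, the second bound, with $\theta=\theta(r)$, gives
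$$E_*(L^{(k)})^\theta\le p^{(g(r)+C\eta+o(1))k}/k!.$$

Suppose $g(r)>0$. Summing over $k$ shows that $\log L\le p^{g(r)+2C\eta}$ with probability tending to one. Letting $\eta\to0$ gives the lower bound on the risk in part 2.

Suppose $g(r)<0$, and take $\eta$ small. Then $L-L^{(0)}\to0$ in probability. Since $E_*L^{(0)}\le1$, Jensen's inequality gives $\liminf E_*(1+L)^{-1}\ge1/2$. On the other hand,
$$E_*\frac1{1+L}=\frac12-\frac14E_0\frac{(L-1)^2}{L+1}.$$
By Cauchy–Schwarz, $E_0|L-1|\to0$. This proves part 1.

**Proof of Upper Bound.** Let $z=X^Ty/\|y\|$, which is $N(0,I_p)$ under every null. Under an alternative with direction $v$,
$$\langle z,v\rangle\overset d=\rho'\chi_n+\sqrt{1-\rho'^2}\,N(0,1),\qquad \rho'\ge\rho.$$
The component of $z$ orthogonal to $v$ is an independent standard Gaussian.

The displayed variable has a uniformly bounded density. It lies in $[(1-\eta)\rho\sqrt n,\,2\sqrt n]$ except with probability $e^{-cn}$, which is negligible because $g(r)<1-\alpha$. On that range, the law of $z$ is at most $C\sum_lN(lv,I_p)$, with $l$ running over the $O(\sqrt n)$ integers in the range.

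So fix $r'<r$ with $g(r')>0$, and a small $\eta$. It suffices to test $z\sim N(\vartheta,I_p)$ for $s$-sparse $\vartheta$ with $\|\vartheta\|^2\ge2(r'+\eta)s\log p$. Let $B=\{j:\vartheta_j^2\ge32\log p\}$. We reject if either of the following two tests does.

*Case 1: $\|\vartheta_B\|^2\ge\eta s\log p$.* Reject if
$$S=\sum_j(z_j^2-4\log p)_+\ge\frac\eta8\,s\log p.$$
Under the null, $Ee^{S/4}\le(1+\sqrt2/p)^p$. Under the alternative, $\|z_B\|\ge\|\vartheta_B\|/2$ except with probability $e^{-\|\vartheta_B\|^2/8}$, and then $S\ge\|\vartheta_B\|^2/8$. Both errors are at most $e^{-cs\log p}$.

*Case 2: $\|\vartheta_B\|^2<\eta s\log p$.* At least $\eta s/32$ coordinates then satisfy $\vartheta_j^2\ge2r'\log p$. With $\theta=\theta(r')$, count the indices with $|z_j|>(1+\theta)\sqrt{2r'\log p}$. Under the null the count is binomial with mean $m_0$. Under the alternative it dominates a sum of independent Bernoulli variables with mean $m_0+m_1$, where
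$$m_0=p^{1-(1+\theta)^2r'+o(1)},\qquad m_1=p^{1-\alpha-\theta^2r'+o(1)}.$$
Reject above $m_0+m_1/2$. Bernstein's inequality bounds both errors by
$$\exp\{-cm_1^2/(m_0+m_1)\}=\exp\{-p^{g(r')+o(1)}\}.$$
Letting $r'\uparrow r$ completes the proof of part 2. ∎

## References

- Aizenman, M., Sims, R. and Starr, S. L. (2003). Extended variational principle for the Sherrington–Kirkpatrick spin-glass model. *Phys. Rev. B* 68.
- Ali, A., Boursier, J., Chen, H.-B., Ho, F.-H., Issa, V. and Mourrat, J.-C. (2026). Free energy of the Hopfield model. arXiv:2611.03306.
- Arias-Castro, E., Candès, E. and Plan, Y. (2011). Global testing under sparse alternatives. *Ann. Statist.* 39.
- Bandeira, A., El Alaoui, A., Hopkins, S., Schramm, T., Wein, A. and Zadik, I. (2022). The Franz–Parisi criterion and computational trade-offs in high dimensional statistics. arXiv:2205.09727.
- Bartolucci, S., Caccioli, F., Caravelli, F. and Vivo, P. (2026). Large deviations for linear regressions. arXiv:2609.03111.
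- Carpentier, A., Collier, O., Comminges, L., Tsybakov, A. and Wang, Y. (2020). Estimation of the $\ell_2$-norm and testing in sparse linear regression with unknown variance. arXiv:2010.13679.
- Chen, H.-B., Guionnet, A., Ko, J., Lacroix-A-Chez-Toine, B. and Mourrat, J.-C. (2026). One-sided large deviations for the ground-state energy of spin glasses. arXiv:2603.06368.
- Chen, H.-B. and Mourrat, J.-C. (2026). On Hamilton–Jacobi equations and perceptron models. arXiv:2611.20870.
- Donoho, D. and Jin, J. (2004). Higher criticism for detecting sparse heterogeneous mixtures. *Ann. Statist.* 32.
- Franz, S. and Leone, M. (2003). Replica bounds for optimization problems and diluted spin systems. *J. Stat. Phys.* 111.
- Goswami, S. and Mukherjee, R. (2026). Sharp minimax risks and phase transitions in sparse submatrix detection. arXiv:2605.31583.
- Guerra, F. (2003). Broken replica symmetry bounds in the mean field spin glass model. *Comm. Math. Phys.* 233.
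- Hayashi, M. (2006). General nonasymptotic and asymptotic formulas in channel resolvability and identification capacity and their application to the wiretap channel. *IEEE Trans. Inform. Theory* 52.
- Hoeffding, W. (1963). Probability inequalities for sums of bounded random variables. *J. Amer. Statist. Assoc.* 58.
- Hoeffding, W. (1965). Asymptotically optimal tests for multinomial distributions. *Ann. Math. Statist.* 36.
- Ingster, Yu. (1997). Some problems of hypothesis testing leading to infinitely divisible distributions. *Math. Methods Statist.* 6.
- Ingster, Yu., Tsybakov, A. and Verzelen, N. (2010). Detection boundary in sparse regression. *Electron. J. Stat.* 4.
- Ligo, J., Moustakides, G. and Veeravalli, V. (2015). Detecting sparse mixtures: rate of decay of error probability. arXiv:1509.07566.
- Mukherjee, R. and Sen, S. (2020). On minimax exponents of sparse testing. arXiv:2003.00570.
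- OpenAI (2026). The free energy of the Ising random perceptron; The free energy of the spherical random perceptron. Preprints, github.com/openai/math.
- Panchenko, D. (2013a). *The Sherrington–Kirkpatrick Model.* Springer.
- Panchenko, D. (2013b). The Parisi ultrametricity conjecture. *Ann. of Math.* 177.
- Panchenko, D. (2018). Free energy in the Potts spin glass. *Ann. Probab.* 46.
- Reeves, G., Xu, J. and Zadik, I. (2019). The all-or-nothing phenomenon in sparse linear regression. arXiv:1903.05046.
- Talagrand, M. (2007). Large deviations, Guerra's and A.S.S. schemes, and the Parisi hypothesis. *J. Stat. Phys.* 126.
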